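\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cstar}{$\mathrm{C}^\ast$}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\sd}{\mathbin{\triangle}}
\renewcommand{\phi}{\varphi}
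\newcommand{\eps}{\varepsilon}

\title[Tensor Powers of the Calkin Algebra]{Automorphisms and Embeddings of Tensor Powers of the Calkin Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show in ZFC that every automorphism of the $n$-th minimal tensor power of the Calkin algebra is, up to an inner automorphism, a permutation of the factors followed by a tensor product of automorphisms. The Open Coloring Axiom therefore implies that the outer automorphism group of this algebra is the symmetric group $S_n$. We also show that, under the same axiom, the $m$-th tensor power embeds into the $n$-th only if $m\le n$. Both results come from a splitting theorem for $*$-homomorphisms from properly infinite coronas into tensor products, which gives, for these algebras, the noncommutative theorem on dependence on variables sought by Ghasemi.
\end{abstract}

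\maketitle

\section{Introduction}

Write $H$ for $\ell^2(\N)$, $\cQ$ for the Calkin algebra $\cB(H)/\cK(H)$, and $q$ for the quotient map. The symbol $\otimes$ denotes the minimal tensor product, and $\cQ^{\otimes n}$ is the product of $n$ copies of $\cQ$.

The maps from $\cQ$ to itself depend on the ambient set theory. Under the Continuum Hypothesis (CH), $\cQ$ has outer automorphisms \cite{PW} and contains a copy of every \cstar-algebra of density at most $2^{\aleph_0}$ \cite{FHV}. Under the Open Coloring Axiom (OCA), its automorphisms are inner \cite{Fa11}, and Vaccaro proved that its unital endomorphisms are unitarily equivalent to finite amplifications of the identity \cite{Va}. He deduced that OCA forbids an embedding of $\cQ\otimes\cQ$ into $\cQ$. Vignati and Yilmaz \cite{VY}, using Martin's Axiom as well, proved a lifting theorem for $*$-homomorphisms between arbitrary coronas of separable \cstar-algebras, and a counterpart of this nonembedding result. In all these theorems the codomain is a single corona.

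In the commutative setting one can also treat finite powers. Answering a question of van Douwen \cite{vD}, Farah showed that a continuous map from a product of compact spaces into $\N^*=\beta\N\setminus\N$ depends on at most one variable on each member of a finite partition into clopen rectangles \cite{Fa02}. This reduces maps between powers of $\N^*$ to maps of one variable. Just proved that, consistently, $(\N^*)^{n+1}$ is not a continuous image of $(\N^*)^n$ \cite{Ju}; see also \cite[Chapter 4]{Fa00}.

Ghasemi \cite{Gh} used Farah's theorem to prove that the corona of a $\sigma$-unital \cstar-algebra is never a tensor product of two infinite-dimensional algebras (see also \cite{Ka}). In particular $\cQ^{\otimes n}$ is not such a corona for $n\ge2$, and the lifting theorems above do not apply to it. He closed his paper with the problem of finding a noncommutative version of Farah's theorem, with the automorphisms of $\cQ^{\otimes n}$ as the intended application. Our first result determines these automorphisms.

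\begin{theorem}\label{auto}
Every automorphism of $\cQ^{\otimes n}$ has the form
\[
\Ad(u)\circ(\alpha_1\otimes\dots\otimes\alpha_n)\circ\sigma,
\]
where $u$ is a unitary, the $\alpha_i$ are automorphisms of $\cQ$, and $\sigma$ permutes the factors. Moreover,
$\Out(\cQ^{\otimes n})\cong\Out(\cQ)^n\rtimes S_n$.
If OCA holds, then $\Out(\cQ^{\otimes n})\cong S_n$.
\end{theorem}

Only the last sentence uses an axiom beyond ZFC. Our second result is the noncommutative analogue of Just's theorem. The case $n=1$ is contained in \cite[Theorem 1.2]{Va}; to our knowledge no other case was known.

\begin{theorem}\label{embed}
Assume OCA. Then $\cQ^{\otimes m}$ embeds into $\cQ^{\otimes n}$ if and only if $m\le n$. In fact, if $m>n$, every $*$-homomorphism from any \cstar-tensor product of $m$ copies of $\cQ$ into $\cQ^{\otimes n}$ is zero.
\end{theorem}

Both theorems are derived in \S\ref{S5} from a version of Farah's theorem. A $*$-homomorphism into $A\otimes B$ can be conjugated by any unitary, so the notion of depending on one variable has to allow some interaction with the other one.

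Let $A\subseteq\cB(K)$ and $B\subseteq\cB(L)$ be unital \cstar-algebras and let $\phi\colon P\to A\otimes B$ be a $*$-homomorphism. Let $T$ be a projection in the multiplier algebra $\cM(A\otimes\cK(L))\subseteq\cB(K\otimes L)$ that commutes with $\phi(P)$. We say that $\phi$ \emph{depends only on $A$ over $T$} if, for every finite-rank projection $f$ on $L$ and every $\eps>0$, there is a finite-rank projection $f'$ on $L$ with
\[
\|(1\otimes(1-f'))\,\phi(x)T\,(1\otimes f)\|<\eps\qquad\text{for all contractions }x\in P.
\]
The point is that $f'$ does not depend on $x$. Dependence only on $B$ is defined symmetrically.

\begin{theorem}\label{split}
Let $P$ be the corona of a $\sigma$-unital \cstar-algebra, and assume that its unit is properly infinite. Let $\phi\colon P\to A\otimes B$ be a $*$-homomorphism as above. There are projections $T_A\in\cM(A\otimes\cK(L))$ and $T_B\in\cM(\cK(K)\otimes B)$ such that:
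\begin{enumerate}
\item $T_A+T_B=\phi(1)$;
\item both commute with $\phi(P)$ and with its relative commutant in $A\otimes B$;
\item $\phi$ depends only on $A$ over $T_A$, and only on $B$ over $T_B$.
\end{enumerate}
\end{theorem}

The hypothesis covers the coronas of all $\sigma$-unital stable algebras. The conclusions of the first two theorems under OCA both fail under CH (Example~\ref{CH}), which gives the following.

\begin{corollary}\label{indep}
For each $n\ge1$, the statements ``$\Out(\cQ^{\otimes n})$ is finite'' and ``$\cQ^{\otimes(n+1)}$ does not embed into $\cQ^{\otimes n}$'' are independent of ZFC.
\end{corollary}

The idea behind Theorem~\ref{split} is the one that drives \cite[\S4.2]{Va} and \cite[Lemma 4.1]{Fa11}: an isometry compresses the whole algebra into a corner, and its image under $\phi$ decompresses whatever is known about that corner. In those papers this turns a lift on one corner into a global lift. Here we compress countably many potential counterexamples into orthogonal corners and assemble them into one element. Whatever finiteness a single element of a tensor product enjoys then holds uniformly on the unit ball of $P$.

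Our notion of dependence is modelled on Popa's intertwining by bimodules, and Theorem~\ref{auto} is in the spirit of the unique prime factorization theorems of Ozawa and Popa \cite{OP}. Lemma~\ref{rank} resembles the equi-approximability results for uniform Roe algebras in \cite{BBFVW}.

Section~\ref{S2} fixes notation and collects preliminaries. Theorem~\ref{split} is proved in \S\ref{S3}, in ZFC. The splitting does not produce a $*$-homomorphism into $\cQ$, only maps that are approximately of order zero, so \cite{Va} cannot be quoted to finish the proof of Theorem~\ref{embed}. The lifting result that we need for such maps is proved from OCA in \S\ref{S4}. In \S\ref{S5} we prove Theorems~\ref{auto} and~\ref{embed}, discuss CH, and list some questions.

\section{Notation and Preliminaries}\label{S2}

We use OCA in the form introduced in \cite{To}.

\begin{definition}
OCA is the following statement. Let $\cX$ be a separable metrizable space, and color the unordered pairs from $\cX$ with colors $0$ and $1$ so that the pairs of color $0$ form an open set. Then either $\cX$ has an uncountable subset all of whose pairs have color $0$, or $\cX$ is a countable union of sets all of whose pairs have color $1$.
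\end{definition}

For a projection $e$ we put $e^\perp=1-e$. We regard $\ell^\infty/c_0$ as the diagonal subalgebra of $\cQ$. Recall that $\cQ$ is simple and nonseparable, that its nonzero projections are all equivalent, and that $M_r(\cQ)\cong\cQ$. The algebras $\cQ^{\otimes n}$ are simple too.

We need the following case of the countable degree-one saturation of coronas, due to Farah and Hart \cite{FH}.

\begin{theorem}\label{sat}
In the corona of a $\sigma$-unital \cstar-algebra, consider countably many conditions on an unknown $w$, each of the form
\[
\|awb+cw^*d+e\|\le r.
\]
If any finitely many of them are satisfied by a contraction, then all of them are satisfied by one contraction.
\end{theorem}

A \emph{Cuntz sequence} is a sequence of isometries with pairwise orthogonal ranges. If $P$ is as in Theorem~\ref{split}, it contains Cuntz sequences. Given two of them, $(s_k)$ and $(t_k)$, and contractions $x_k\in P$, there is a contraction $w\in P$ such that
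\begin{equation}\label{glue}
ws_k=t_kx_k\quad\text{and}\quad w^*t_k=s_kx_k^*\qquad\text{for all }k.
\end{equation}
Indeed, the first $\ell$ of these equations are solved by $\sum_{k\le \ell}t_kx_ks_k^*$, and Theorem~\ref{sat} applies. Nothing else about $P$ is used in \S\ref{S3}.

The \emph{slices in $A$} of $y\in A\otimes B$ are the elements $(\id\otimes g)(y)$ with $g\in B^*$. They span a separable subspace of $A$. If they are all scalars, then $y\in1\otimes B$. Hence, if $A$ has trivial center, the relative commutant of $A\otimes1$ is $1\otimes B$. A subset of $A\otimes B$ is \emph{separable in $A$} if all slices in $A$ of its elements lie in one separable subalgebra.

\begin{lemma}\label{sep}
Let $A$, $B$, $D$ be unital \cstar-algebras.
\begin{enumerate}
\item If finitely many subsets of $A\otimes B$ are separable in $A$, so is the \cstar-algebra they generate.
\item A subset of $A\otimes B\otimes D$ that is separable in $A\otimes B$ is separable in $A$.
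\item If $A_0\subseteq\cQ$ is separable, there is an isometry $z\in\cQ$ with $z^*A_0z\subseteq\C1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A_0\subseteq A$ be a unital \cstar-subalgebra, and put $A$ and $B$ in their universal representations. Then $A\cap A_0''=A_0$. So the slices of $y$ lie in $A_0$ if and only if $y$ commutes with $A_0'\otimes1$, and such elements $y$ form a \cstar-algebra.

(2) The slices by product functionals on $B\otimes D$ lie in a separable \cstar-subalgebra $A_0\subseteq A$. Let $y$ be in the set and let $\lambda\in A^*$ vanish on $A_0$. Then $(\lambda\otimes\id\otimes\id)(y)$ is annihilated by all product functionals, so it is zero. By the Hahn--Banach theorem all slices of $y$ lie in $A_0$.

(3) Let $y_j\in\cB(H)$ lift a dense sequence in $A_0$. Choose a subsequence $(\xi_k)$ of the standard basis such that $\lim_k\langle y_j\xi_k,\xi_k\rangle$ exists for each $j$, and $|\langle y_j\xi_k,\xi_l\rangle|\le2^{-\max(k,l)}$ whenever $k\ne l$ and $j\le\max(k,l)$. The isometry onto the closed span of the $\xi_k$ compresses each $y_j$ to a scalar plus a compact operator.
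\end{proof}

\section{Homomorphisms into Tensor Products}\label{S3}

In this section $P$, $A\subseteq\cB(K)$, $B\subseteq\cB(L)$ and $\phi$ are as in Theorem~\ref{split}. The map $\phi$ need not be unital. We fix a Cuntz sequence $(s_k)$ in $P$.

Let $\Sigma_N$ be the set of sums $\sum_{r\le N}a_r\otimes b_r$ with $\|a_r\|,\|b_r\|\le N$. These sets increase with $N$ and have dense union in $A\otimes B$.

\begin{lemma}\label{rank}
For every $\eps>0$ there is $N$ such that $\operatorname{dist}(\phi(x),\Sigma_N)<\eps$ for all contractions $x\in P$.
\end{lemma}

\begin{proof}
Suppose this fails for $\eps$. Choose contractions $v_k$ in the algebraic tensor product with $\|v_k-\phi(s_k)\|<\eps/4$. Choose $N_k$ with $v_k^*\Sigma_kv_k\subseteq\Sigma_{N_k}$, and then contractions $x_k$ with $\operatorname{dist}(\phi(x_k),\Sigma_{N_k})\ge\eps$. By \eqref{glue} there is a contraction $w$ with $s_k^*ws_k=x_k$ for all $k$. For some $k$ there is a contraction $y\in\Sigma_k$ within $\eps/4$ of $\phi(w)$. Then $\phi(x_k)$ is within $3\eps/4$ of $v_k^*yv_k\in\Sigma_{N_k}$, a contradiction.
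\end{proof}

Put $\cJ=A\otimes\cK(L)$ and $\cM=\cM(\cJ)$, so that $A\otimes B\subseteq\cM$. The letter $f$, with or without decorations, denotes a finite-rank projection on $L$, identified with $1\otimes f$. These projections form an approximate unit of $\cJ$.

\begin{definition}
A bounded set $Z\subseteq\cJ$ is \emph{tight} if $\inf_f\sup_{z\in Z}\|f^\perp z\|=0$. A bounded sequence $(z_k)$ in $\cJ$ \emph{escapes} if $\|fz_k\|\to0$ for every $f$. A sequence \emph{splits} if it is the sum of a tight sequence, called a \emph{tight part}, and an escaping one.
\end{definition}

We record three elementary facts.
\begin{enumerate}
\item[(F1)] Tightness and escaping are preserved by sums, by termwise right multiplication with bounded sequences, and by left multiplication with a fixed $m\in\cM$. The last assertion holds because $mf,fm\in\cJ$.
\item[(F2)] If $(y_k)$ is tight and $(w_k)$ escapes, then $y_k^*w_k\to0$. So if $(z_k)$ and $(z_k')$ have tight parts $(y_k)$ and $(y_k')$, then
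\[
\limsup\|y_k-y_k'\|\le\limsup\|z_k-z_k'\|.
\]
In particular, tight parts are unique up to null sequences.
\item[(F3)] Let $(z_k)$ be bounded, and let $(f_j)$ be increasing with $\lim_jf_jz_k=z_k$ for each $k$. If $\|f_{j(k)}z_k\|\to0$ for some $j(k)\to\infty$, then $(z_k)$ escapes. Indeed, with $f_\infty=\sup_jf_j$ we have $z_k=f_\infty z_k$ and $\|f(f_\infty-f_j)\|\to0$ for every $f$.
\end{enumerate}

\begin{lemma}\label{splits}
For every $z\in\cJ$ and every Cuntz sequence $(t_k)$, the sequence $(\phi(t_k)z)$ splits.
\end{lemma}

\begin{proof}
By \eqref{glue} and (F1), it suffices to prove this for one subsequence of $(s_k)$. Assume $\|z\|\le1$ and put $z_k=\phi(s_k)z$. Choose an increasing sequence $(f_j)$ with $\lim_jf_jz_k=z_k$ for each $k$. Pass to a subsequence of $(s_k)$ along which
\[
a_{ij}=\lim_k\|(f_j-f_i)z_k\|
\]
exists for all $i<j$.

Fix $\eps>0$. Approximating $z$ by some $fz$ and using Lemma~\ref{rank}, we find $d$ and projections $g_k$ on $L$ of rank at most $d$ with $\|g_k^\perp z_k\|<\eps$. If $a_{ij}>2\eps$, then for large $k$ we have $\|(f_j-f_i)g_k\|>\eps$, and so $\operatorname{tr}((f_j-f_i)g_k)>\eps^2$. This can happen for at most $d/\eps^2$ disjoint intervals $(i,j]$. Hence $\sup_{j>i}a_{ij}\to0$ as $i\to\infty$.

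Let $j(k)\to\infty$ so slowly that $\|(f_{j(k)}-f_i)z_k\|\le a_{i,j(k)}+1/j(k)$ for all $i<j(k)$. Then $(f_{j(k)}z_k)$ is tight, and $(f_{j(k)}^\perp z_k)$ escapes by (F3).
\end{proof}

\begin{proposition}\label{T}
There is a projection $T\in\cM$ with $T\le\phi(1)$ and the following properties.
\begin{enumerate}
\item $T$ commutes with $\phi(P)$ and with every element of $\cM$ that commutes with $\phi(P)$.
\item For $z\in\cJ$, the set $\{\phi(x)Tz:\|x\|\le1\}$ is tight.
\item For $z\in\cJ$, the sequence $(\phi(s_k)T^\perp z)$ escapes.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\phi(s_k)z=y_k(z)+w_k(z)$, with $(y_k(z))$ tight and $(w_k(z))$ escaping.

\emph{Definition of $T$.} Let $(t_k)$ be a Cuntz sequence, and take $w$ with $ws_k=t_k$ and $w^*t_k=s_k$. Then $(\phi(w)y_k(z))$ is a tight part of $(\phi(t_k)z)$, and
\[
\phi(t_k)^*\phi(w)y_k(z)=\phi(s_k)^*y_k(z).
\]
Apply this to subsequences of $(s_k)$ and use (F2). It follows that the sequence $(\phi(s_k)^*y_k(z))$ differs from each of its subsequences by a null sequence, so it is Cauchy. Put
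\[
Tz=\lim_k\phi(s_k)^*y_k(z).
\]
By the same computation, every Cuntz sequence gives the same limit. By (F2),
\begin{equation}\label{gram}
z'^*Tz=\lim_k y_k(z')^*y_k(z),\qquad
z^*(\phi(1)-T)z=\lim_k w_k(z)^*w_k(z).
\end{equation}
So $T$ is an adjointable operator on $\cJ$, that is, $T\in\cM$, and $0\le T\le\phi(1)$.

\emph{Proof of (1).} Given a contraction $x$, take $w$ with $ws_k=s_kx$ and $w^*s_k=s_kx^*$. Then $(\phi(w)y_k(z))$ is a tight part of $(\phi(s_k)\phi(x)z)$, so
\[
T\phi(x)z=\lim_k\phi(s_k^*w)y_k(z)=\phi(x)Tz.
\]
If $m\in\cM$ commutes with $\phi(P)$, then $(my_k(z))$ is a tight part of $(\phi(s_k)mz)$, so $Tmz=mTz$.

\emph{$T$ is a projection.} Fix $z$. Using (F3), choose $l(k)$ increasing so fast that $(\phi(s_k)w_{l(k)}(z))$ escapes. The isometries $t_k=s_ks_{l(k)}$ form a Cuntz sequence. Given $\eps>0$, choose $f$ with $\|f^\perp y_l(z)\|<\eps$ for all $l$. Then $\phi(t_k)z$ is within $\eps$ of
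\[
y_k(f)\,y_{l(k)}(z)+\bigl[w_k(f)\,y_{l(k)}(z)+\phi(s_k)w_{l(k)}(z)\bigr].
\]
The first term is tight and the bracket escapes. Compute $Tz$ using $(t_k)$ and (F2). Since $\phi(s_k)^*y_k(f)\to Tf$, we get
\[
\limsup_k\|Tz-\phi(s_{l(k)})^*\,Tf\,y_{l(k)}(z)\|\le\eps.
\]
Removing $f$ costs another $\eps$, and $\phi(s_l)^*Ty_l(z)\to T^2z$ by (1). Hence $\|Tz-T^2z\|\le2\eps$, and $T=T^2$.

Now \eqref{gram} gives (3). It also shows that $(\phi(s_k)z)$ is tight whenever $z=Tz$.

\emph{Proof of (2).} Let $z=Tz$ be a contraction, and suppose that for some $\eps>0$ and every $f'$ there is a contraction $x$ with $\|f'^\perp\phi(x)z\|>\eps$. Given $k$ and $f$, choose $f'$ with $\|f'^\perp\phi(s_k)^*f\|<\eps/2$ and take such an $x$. As $\phi(x)=\phi(s_k)^*\phi(s_kx)$, we obtain $\|f^\perp\phi(s_kx)z\|>\eps/2$.

We can therefore choose recursively contractions $x_k$ and pairwise orthogonal $f_k$ with $\|f_k\phi(s_kx_k)z\|>\eps/2$. But $\phi(s_kx_k)z=\phi(w)\phi(s_k)z$ for a single $w$, by \eqref{glue}, so this sequence is tight. Since $\|f_kf\|\to0$ for every $f$, this is a contradiction.
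\end{proof}

\begin{proof}[Proof of Theorem~\ref{split}]
Let $T_A$ be given by Proposition~\ref{T}, and obtain $T_B$ by exchanging the roles of the two factors. Note that $T_A$ is constructed without reference to $K$, and $T_B$ without reference to $L$. It remains to prove that $T_A+T_B=\phi(1)$.

Let $\cU$ be a free ultrafilter on $\N$, and define $S\colon K\otimes L\to(K\otimes L)^\cU$ by $S\zeta=(\phi(s_k)\zeta)_k$. Then $S^*S=\phi(1)$. On the ultrapower, let $E_L$ be the supremum of the projections $1\otimes f$, and let $E_K$ be the supremum of the projections $e\otimes1$ with $e$ of finite rank. These two projections commute. Proposition~\ref{T} gives
\begin{equation}\label{ES}
E_LS=ST_A,\qquad E_KS=ST_B.
\end{equation}
So $T_A$ and $T_B$ commute.

If $\zeta=T_AT_B\zeta$, the vectors $\phi(s_k)\zeta$ are uniformly approximated in finite-dimensional subspaces. They are pairwise orthogonal of norm $\|\zeta\|$, so $\zeta=0$. Thus $T_AT_B=0$.

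Suppose that $\zeta$ is a unit vector in the range of $\phi(1)-T_A-T_B$. By Proposition~\ref{T}(3), applied to both factors, we may pass to a subsequence such that $\phi(s_k)\zeta$ is within $2^{-k}$ of $(e_k\otimes f_k)\phi(s_k)\zeta$ for $k\ge1$. Here $(e_k)$ and $(f_k)$ are sequences of pairwise orthogonal finite-rank projections. The element $x_\ell=\ell^{-1/2}\sum_{k=1}^\ell s_k$ is an isometry. So $\phi(x_\ell)\zeta$ is a unit vector, and by the Cauchy--Schwarz inequality
\[
|\langle\phi(x_\ell)\zeta,\xi\otimes\eta\rangle|\le2\ell^{-1/2}\|\xi\|\|\eta\|\qquad(\xi\in K,\ \eta\in L).
\]
By Lemma~\ref{rank} there is $M$, independent of $\ell$, such that $\phi(x_\ell)\zeta$ is within $1/2$ of a sum of $M$ elementary tensors of norm at most $M$. Hence $1/2\le2M^2\ell^{-1/2}$ for all $\ell$, which is absurd.
\end{proof}

Now let $\phi\colon P\to A_1\otimes\dots\otimes A_n$, with $A_i\subseteq\cB(K_i)$. Let $T_i$ be the projection $T_A$ obtained for $A=A_i$ and $L=L_i=\bigotimes_{l\ne i}K_l$.

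\begin{corollary}\label{many}
The projections $T_1,\dots,T_n$ are pairwise orthogonal, and their sum is $\phi(1)$.
\end{corollary}

\begin{proof}
By \eqref{ES} we have $E_{L_i}S=ST_i$ and $E_{K_i}S=S(\phi(1)-T_i)$. For $l\ne i$ we have $E_{L_i}\le E_{K_l}$, so $T_i\le\phi(1)-T_l$. If $\zeta$ is in the range of every $\phi(1)-T_i$, then the orthogonal vectors $\phi(s_k)\zeta$ are uniformly approximated in finite-dimensional subspaces, so $\zeta=0$.
\end{proof}

When only one of the two summands is present, the dependence on the other variable is compact in norm.

\begin{lemma}\label{compact}
Suppose that $T_A=\phi(1)$ for every faithful unital representation of $B$. Then
\[
\{(\omega\otimes\id)\phi(x):\omega\in A^*,\ \|\omega\|\le1,\ \|x\|\le1\}
\]
is totally bounded in $B$. In particular, $\phi(P)$ is separable in $B$.
\end{lemma}

\begin{proof}
By Schauder's theorem on adjoints of compact operators, it suffices to show that the unit ball of $B^*$ is totally bounded for the seminorm
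\[
|g|=\sup_{\|x\|\le1}\|(\id\otimes g)\phi(x)\|.
\]
Suppose that $\|g_j\|\le1$ and $|g_i-g_j|>9\delta$ for $i\ne j$, where $0<\delta<1$. Write $g_j=\langle\,\cdot\,\eta_j,\eta_j'\rangle$ with vectors of norm at most $1$ in the universal representation $L_0$ of $B$. Let $L=L_0^\cU$, and let $\eta,\eta'\in L$ be represented by $(\eta_j)$ and $(\eta'_j)$.

For $y\in A\otimes B$ and a vector $\nu$, put $\|y\|_\nu=\|(\id\otimes\omega_\nu)(y^*y)\|^{1/2}$, where $\omega_\nu$ is the vector functional. This is the norm of $y(1\otimes\nu)$ in the Hilbert $A$-module $A\otimes L$. Note that $\|y\|_\eta=\lim_{j\to\cU}\|y\|_{\eta_j}$.

By Proposition~\ref{T}(2), the vectors $\phi(s_l)(1\otimes\eta)$ are uniformly approximated in $A\otimes F$ for some finite-dimensional $F\subseteq L$. We may take $F\subseteq\overline{B\eta}$, and the same applies to $\eta'$. So there are $b_1,\dots,b_d\in B$ and, for each $l$, elements
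\[
y_l=\sum_{r\le d}a_{lr}\otimes b_r,\qquad y_l'=\sum_{r\le d}a'_{lr}\otimes b_r
\]
with contractions $a_{lr},a'_{lr}\in A$, such that for $\cU$-most $j$
\begin{equation}\label{good}
\|\phi(s_l)-y_l\|_{\eta_j}<\delta,\qquad\|\phi(s_l)-y'_l\|_{\eta'_j}<\delta.
\end{equation}
Let $M=1+(\sum_r\|b_r\|)^2$, and let $N$ be given by Lemma~\ref{rank} for $\delta/M$. Choose $\ell$ so large that, among any $\ell$ points of $\C^{d^2N}$ with coordinates bounded by $MN$, two differ by less than $\delta/(dN)^2$ in each coordinate.

Choose $\ell$ indices $j$ that satisfy \eqref{good} for all $l\le\ell^2$. To each pair $\{i,j\}$ of these indices assign its own $l\le\ell^2$ and a contraction $x_l$ with
\[
\|(\id\otimes(g_i-g_j))\phi(x_l)\|>9\delta.
\]
Take a contraction $w$ with $s_l^*ws_l=x_l$ for all these $l$, and take $y=\sum_{t\le N}c_t\otimes d_t\in\Sigma_N$ within $\delta/M$ of $\phi(w)$. By \eqref{good}, for each chosen $j$ the element $(\id\otimes g_j)\phi(x_l)$ is within $4\delta$ of
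\[
(\id\otimes g_j)(y_l'^*\,y\,y_l)=\sum_{r,r',t}g_j(b_{r'}^*d_tb_r)\,a_{lr'}'^*c_ta_{lr}.
\]
The scalars $g_j(b_{r'}^*d_tb_r)$ do not depend on $l$. By the choice of $\ell$, there are chosen indices $i\ne j$ for which these sums differ by less than $\delta$, for every $l$. This contradicts the choice of the element $x_l$ assigned to $\{i,j\}$.
\end{proof}

\section{Approximate Order Zero Maps}\label{S4}

Fix $\delta>0$. A \emph{$\delta$-order zero map} is a $*$-preserving linear contraction $\psi\colon\ell^\infty\to\cQ$ that vanishes on $c_0$ and satisfies
\[
\|\psi(x)\psi(y)-\psi(1)\psi(xy)\|\le\delta\qquad\text{for all contractions }x,y.
\]
We write $\psi(U)$ for $\psi(\chi_U)$ and $h$ for $\psi(1)$. Taking $y=1$ shows that $\|[h,\psi(x)]\|\le\delta$ for contractions $x$.

Let $\cB_1$ be the unit ball of $\cB(H)$. Its weak and strong operator topologies have the same Borel sets. Let $e_m$ be the projection onto the first $m$ basis vectors, so that $\|q(y)\|=\lim_m\|ye_m^\perp\|$. For $X\subseteq\N$, the power set $\cP(X)$ is a compact group under $\sd$, with Haar probability measure $\mu$.

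\subsection{Approximate order zero maps are somewhere liftable}

The next two lemmas adapt arguments of Veli\v{c}kovi\'c \cite{Ve}, which were carried over to the Calkin algebra in \cite[\S7]{Fa11}. We use measure in place of category, as Fremlin does in his unpublished notes on \cite{Fa00}.

\begin{lemma}\label{sigma}
Assume OCA and let $\psi$ be a $\delta$-order zero map. There are an infinite $X\subseteq\N$ and Borel maps $F_n\colon\cP(X)\to\cB_1$, $n\in\N$, such that for every $U\subseteq X$ some $n$ satisfies $\|q(F_n(U))-h^2\psi(U)\|\le18\delta$.
\end{lemma}

\begin{proof}
Identify $\N$ with the tree $2^{<\N}$. Let $\cX$ be the set of triples $\xi=(\alpha,V,U)$ with $\alpha\in2^\N$ and $U\subseteq V\subseteq\{\alpha\restriction l:l\in\N\}$. Let $b_\xi\in\cB_1$ be a lift of $\psi(V)$, depending only on $V$, and let $a_\xi\in\cB_1$ be a lift of $\psi(V)\psi(U)$. We have $\|q([a_\xi,b_\xi])\|\le2\delta$. Multiplying $a_\xi$ on the left by $1-g$, for a suitable $g$ from an approximate unit of $\cK(H)$ quasicentral for $b_\xi$, we arrange that
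\[
\|[a_\xi,b_\xi]\|\le3\delta.
\]
Topologize $\cX$ by the map $\xi\mapsto(\alpha,V,U,a_\xi,b_\xi)$, with the strong topology on $\cB_1$.

Call $\xi=(\alpha,V,U)$ and $\eta=(\alpha',V',U')$ \emph{coherent} if $\alpha\ne\alpha'$ and $U\cap V'=U'\cap V$. Give $\{\xi,\eta\}$ color $0$ if $\xi$ and $\eta$ are coherent and
\[
\max\{\|a_\xi b_\eta-b_\xi a_\eta\|,\ \|a_\eta b_\xi-b_\eta a_\xi\|\}>16\delta.
\]
This is an open condition, because distinct branches share finitely many nodes and the norm is lower semicontinuous.

Suppose that all pairs from an uncountable set of triples $\xi=(\alpha_\xi,V_\xi,U_\xi)$ have color $0$. Let $W=\bigcup_\xi U_\xi$, so that $W\cap V_\xi=U_\xi$ by coherence, and let $c\in\cB_1$ lift $\psi(W)$. The operators
\[
r_\xi=a_\xi-b_\xi c,\qquad r_\xi'=a_\xi-cb_\xi
\]
have essential norm at most $2\delta$. Since $\cK(H)$ is separable, there are compact operators $k,k'$ such that $\|r_\xi-k\|<3\delta$ and $\|r'_\xi-k'\|<3\delta$ for uncountably many $\xi$. Among these there are $\xi\ne\eta$ with $\|k(b_\eta-b_\xi)\|<\delta$. Then
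\[
a_\xi b_\eta-b_\xi a_\eta=[a_\xi,b_\xi]+r_\xi(b_\eta-b_\xi)-b_\xi(r'_\eta-r'_\xi)
\]
has norm at most $3\delta+7\delta+6\delta$. The same holds with $\xi$ and $\eta$ exchanged, a contradiction.

By OCA, $\cX=\bigcup_n\cX_n$, where all pairs from each $\cX_n$ have color $1$. Fix a metric for the weak topology on $\cB_1$ and, for each $l\ge1$, a finite partition of $\cB_1$ into sets of diameter less than $1/l$. The \emph{$l$-type} of $\xi=(\alpha,V,U)$ consists of $V\cap2^{\le l}$, $U\cap2^{\le l}$, and the piece of the $l$-th partition containing $b_\xi$. For each $n$, each $l$, and each of the finitely many $l$-types realized in $\cX_n$, fix a representative in $\cX_n$.

Choose $\alpha\in2^\N$ different from the branches of all representatives. Choose $l_0<l_1<\cdots$ such that, for $n\le i$, the branch of every representative of an $l_i$-type in $\cX_n$ avoids the node $\alpha\restriction l_{i+1}$. Put $X=\{\alpha\restriction l_i:i\in\N\}$, and let $b$ be the chosen lift of $\psi(X)$.

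For $U\subseteq X$ and $i\ge n$, let $\eta(n,i,U)$ be the representative in $\cX_n$ of the $l_i$-type of $(\alpha,X,U)$. Put $a^{n,i}(U)=a_{\eta(n,i,U)}$, or $0$ if that type is not realized in $\cX_n$. This operator depends only on a finite part of $U$. By the Kuratowski--Ryll-Nardzewski theorem we can select a weak cluster point $a^n(U)$ of $(a^{n,i}(U))_i$ as a Borel function of $U$. Put $F_n(U)=ba^n(U)$.

Let $\xi=(\alpha,X,U)\in\cX_n$, and let $\eta_i=\eta(n,i,U)=(\alpha',V',U')$. By the choice of $l_{i+1}$,
\[
U\cap V'=U\cap2^{\le l_i}=U'\cap X.
\]
So $\xi$ and $\eta_i$ are coherent, and hence $\|a_\xi b_{\eta_i}-ba^{n,i}(U)\|\le16\delta$. As $b_{\eta_i}\to b$ weakly, $\|a_\xi b-F_n(U)\|\le16\delta$. Finally, $q(a_\xi b)=\psi(X)\psi(U)\psi(X)$ is within $2\delta$ of $h^2\psi(U)$.
\end{proof}

\begin{lemma}\label{meas}
Assume OCA and let $\psi$ be a $\delta$-order zero map. There are an infinite $Y\subseteq\N$ and a Borel map $F\colon\cP(Y)\to\cB_1$ with self-adjoint values such that $\|q(F(U))-h^3\psi(U)\|\le23\delta$ for almost every $U\subseteq Y$.
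\end{lemma}

\begin{proof}
Take $X$ and $F_n$ from Lemma~\ref{sigma}. Partition $X$ into infinite sets $X_n$, and let $c_n\in\cB_1$ lift $\psi(X_n)$. Every $W\subseteq X$ satisfies, for at least one $n$,
\begin{equation}\label{corner}
\|q(c_nF_n(W))-h^3\psi(W\cap X_n)\|\le21\delta.
\end{equation}
Put $Z_0=\cP(X)$. We try to choose recursively $U_n\subseteq X_n$ and compact sets $Z_{n+1}\subseteq\cP(\bigcup_{l>n}X_l)$ of positive measure such that, for every $G\in Z_{n+1}$,
\[
U_n\cup G\in Z_n,\quad\text{and \eqref{corner} fails for $n$ and $W=U_0\cup\dots\cup U_n\cup G$.}
\]
If this never stopped, compactness would give $\bigcup_{l>n}U_l\in Z_{n+1}$ for every $n$. Then \eqref{corner} would fail for $W=\bigcup_lU_l$ and every $n$. So the recursion stops at some stage $n$.

Put $Y=X_n$. For $U\subseteq Y$ let
\[
Z^U=\Bigl\{G\subseteq\bigcup_{l>n}X_l:U\cup G\in Z_n\Bigr\},\quad
F'(U,G)=c_nF_n(U_0\cup\dots\cup U_{n-1}\cup U\cup G).
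\]
For fixed $U$, the set of $G\in Z^U$ with $\|q(F'(U,G))-h^3\psi(U)\|>21\delta$ is Borel. It is null, since otherwise a compact subset of it would continue the recursion.

By Fubini's theorem, the Borel set $\Omega=\{U:\mu(Z^U)>0\}$ has positive measure. For $U\in\Omega$, let $F(U)$ be the average of $F'(U,G)$ over $G\in Z^U$, in the weak operator sense. If $y$ lifts $h^3\psi(U)$, then $\|(F(U)-y)e_m^\perp\|$ is at most the average of $\|(F'(U,G)-y)e_m^\perp\|$. By dominated convergence, $\|q(F(U))-h^3\psi(U)\|\le21\delta$.

By the zero-one law, almost every $U\subseteq Y$ differs from a member of $\Omega$ by a finite set. Since $\psi$ vanishes on $c_0$, we can extend $F$ using the first such finite set in a fixed enumeration, and put $F=0$ on the remaining null set. Finally, replace $F$ by its real part. This adds at most $2\delta$ to the error, because $h^3\psi(U)$ is within $3\delta$ of its adjoint.
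\end{proof}

\subsection{Any two maps are somewhere almost orthogonal}

\begin{proposition}\label{orth}
Assume OCA and let $\psi_0,\psi_1$ be $\delta$-order zero maps. There are $x_0,x_1\in\ell^\infty\setminus c_0$ with values in $\{-1,0,1\}$ such that
\[
\|\psi_0(1)^3\psi_0(x_0)\,\psi_1(1)^3\psi_1(x_1)\|\le1000\delta.
\]
\end{proposition}

\begin{proof}
Let $Y_i$ and $F_i$ be given by Lemma~\ref{meas} for $\psi_i$. We choose increasing sequences $(m_j)$ and $(k_j)$, starting with $m_0=0$. Suppose that $m_j$ is given, and let $i\in\{0,1\}$ be the parity of $j$.

The map $U\mapsto F_i(U)e_{m_j}$ is Borel with values in the separable space $\cK(H)$. It is therefore a limit in measure of maps depending on finitely many coordinates. So we can choose $k_j\in Y_i$ such that, for every $S\subseteq Y_i\cap[k_j,\infty)$,
\begin{equation}\label{left}
\|(F_i(U\sd S)-F_i(U))e_{m_j}\|\le2^{-j}
\end{equation}
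for all $U$ outside a set of measure less than $2^{-j}$, which may depend on $S$.

Let $S^j=\{k_l:l\le j,\ l\equiv j\bmod2\}$. For almost every $U$, the operator $F_i(U\sd S^j)-F_i(U)$ has essential norm at most $46\delta$. So we can choose $m_{j+1}$ such that each of the inequalities
\begin{gather}
\|(F_i(U\sd S^j)-F_i(U))e_{m_{j+1}}^\perp\|\le47\delta,\label{right}\\
\|e_{m_{j+1}}^\perp F_{i'}(U)e_{m_j}\|\le2^{-j}\qquad(i'=0,1)\label{band}
\end{gather}
holds outside a set of measure less than $2^{-j}$. This completes the recursion.

Put $S_i=\{k_l:l\equiv i\bmod2\}$ and $d_j=e_{m_{j+1}}-e_{m_j}$. By the Borel--Cantelli lemma and translation invariance, there are $U_i\subseteq Y_i$ for which
\[
u_i=F_i(U_i\sd S_i)-F_i(U_i),\qquad x_i=\chi_{U_i\sd S_i}-\chi_{U_i}
\]
have the following properties.
\begin{enumerate}
\item[(a)] $\|q(u_i)-\psi_i(1)^3\psi_i(x_i)\|\le46\delta$.
\item[(b)] $\|e_{m_{j+1}}^\perp u_ie_{m_j}\|\le2^{1-j}$ for all large $j$, by \eqref{band}.
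\item[(c)] $\|u_id_{j+1}\|\le48\delta$ for all large $j\equiv i\bmod 2$.
\end{enumerate}
For (c), combine \eqref{right} with \eqref{left} at stage $j+2$, applied to $U_i\sd S^j$ and $S=S_i\setminus S^j$. Note that $x_i$ has the infinite support $S_i$.

Since $u_i$ is self-adjoint, (b) shows that it is a compact perturbation of $\sum_{|j-l|\le1}d_ju_id_l$. Let $R_i=\sum_{j\equiv i}d_{j+1}$. Estimating the three diagonals by (c) gives $\|q(u_iR_i)\|\le144\delta$. As $q(R_0+R_1)=1$ and $\|u_i\|\le2$,
\[
\|q(u_0u_1)\|\le\|q(u_0R_0u_1)\|+\|q(u_0R_1u_1)\|\le576\delta.
\]
Together with (a), this proves the proposition.
\end{proof}

\section{Classification and Embedding Properties}\label{S5}

\begin{proof}[Proof of Theorem~\ref{auto}]
We argue by induction, the case $n=1$ being trivial. Let $n\ge2$ and let $\alpha$ be an automorphism of $C=\cQ^{\otimes n}$. Denote the factors by $A_1,\dots,A_n$ and put $P_j=\alpha(A_j)$. Then $C$ is also the minimal tensor product of the $P_j$.

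Fix $i$ and $j$, and apply Theorem~\ref{split} to the inclusion $P_j\subseteq A\otimes B$, where $A=A_i$ and $B=\bigotimes_{l\ne i}A_l$. The projections $T_A$ and $T_B$ commute with every $P_l$, hence with $C$. Since $A$ and $B$ have trivial centers, slicing gives $T_A\in1\otimes\cB(L)$ and $T_B\in\cB(K)\otimes1$. Their sum is $1$, so both are scalars. As $T_B$ does not depend on $L$, the value of $T_A$ is the same in all faithful representations of $B$.

By Corollary~\ref{many}, for each $j$ there is exactly one $i=\sigma(j)$ for which $T_A=1$. By Lemmas~\ref{compact} and~\ref{sep}(2),
\begin{equation}\label{sig}
P_j\text{ is separable in }A_i\text{ whenever }i\ne\sigma(j).
\end{equation}
If some $i$ were not in the range of $\sigma$, then $C$ would be separable in $A_i$ by Lemma~\ref{sep}(1), which is false. So $\sigma$ is a permutation. By symmetry, there is a permutation $\rho$ such that $A_i$ is separable in $P_j$ whenever $j\ne\rho(i)$.

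From now on let $A=A_1$ and $P=P_{\rho(1)}$. Let $B$ and $D$ be the products of the remaining factors, so that
\[
C=A\otimes B=P\otimes D.
\]
By Lemma~\ref{sep}(1), $B$ is separable in $P$. Represent $B$ irreducibly on $L$, let $\cJ=A\otimes\cK(L)$, and let $N$ be the algebra of elements of $\cJ$ that commute with $P$. Fix a Cuntz sequence $(s_k)$ in $P$.

\begin{claim}
The closed span of $PN$ is $\cJ$, and $D$ is separable in $A$.
\end{claim}

\begin{proof}
By Lemma~\ref{sep}(3) there is an isometry $z\in P$ such that, for every $y\in B$, all slices of $z^*yz$ in $P$ are scalars. Thus $z^*Bz\subseteq D$. By Kaplansky's density theorem, $z^*(1\otimes e)z$ commutes with $P$ for every rank-one projection $e$ on $L$. These elements belong to $\cJ$ and are not all zero, so $N\ne0$.

The closed span of $PN$ is invariant under multiplication by $P$ and $D$, hence by $A$ and $B$. By Kaplansky's theorem it is an ideal of the simple algebra $\cJ$, so it equals $\cJ$.

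If $0\ne a\in N$, the sequence $s_ka=as_k$ is tight and does not tend to zero. By Proposition~\ref{T}(3), $T_A\ne0$ for $P$, that is, $\sigma(\rho(1))=1$. Now \eqref{sig} shows that $D$ is separable in $A$.
\end{proof}

\begin{claim}
There is a nonzero projection $e'\in N$ with $e'Ne'=\C e'$.
\end{claim}

\begin{proof}
Take a positive $a_0\in N$ of norm one. The element $a=\min(2a_0,1)$ acts as a unit on the hereditary subalgebra of $N$ generated by $(a_0-1/2)_+$. It suffices to show that this subalgebra is finite-dimensional. If it is not, it contains pairwise orthogonal positive contractions $g_k$ and positive elements $a_k$ of norm one with $g_ka_k=a_k$.

Let $\delta=1/10$ and choose $f$ with $\|f^\perp a\|<\delta$. Then $\|f^\perp a_k\|<\delta$ for all $k$. For each $\ell$, the contraction $X=f(\sum_{k\le\ell}s_kg_k)f$ satisfies
\[
\|Xfa_kf-fs_ka_kf\|\le\delta\qquad(k\le\ell).
\]
Since $f\cJ f\cong\cQ$, Theorem~\ref{sat} gives a contraction $X\in f\cJ f$ that satisfies this inequality for all $k$. Hence $\|Xa_k-s_ka_k\|\le4\delta$. By the previous claim, $X$ is within $\delta$ of a finite sum $\sum_rx_rm_r$ with $x_r\in P$ and $m_r\in N$.

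The algebra $P$ is central simple, so multiplication is injective on the algebraic tensor product of $P$ and $N$. The norm inherited from $\cJ$ thus dominates the minimal norm. Slicing by a state $\tau_k$ of $N$ with $\tau_k(a_k)=1$, we get
\[
\Bigl\|\sum_r\tau_k(m_ra_k)x_r-s_k\Bigr\|\le\tfrac12.
\]
These sums lie in a bounded subset of a finite-dimensional space, whereas $\|s_k-s_l\|=\sqrt2$ for $k\ne l$. This is a contradiction.
\end{proof}

The two claims give $e'\cJ e'=Pe'$. Fix a rank-one projection $e$ on $L$. All nonzero projections of $\cJ$ are equivalent, so there is $v\in\cJ$ with $v^*v=1\otimes e$ and $vv^*=e'$. The formula $v^*xv=\beta(x)\otimes e$ defines an isomorphism $\beta\colon P\to A$, and
\[
xv=v\beta(x),\qquad v^*x=\beta(x)v^*\qquad(x\in P).
\]
We next replace $v$ by an element of $C$.

\begin{claim}
There is a nonzero $w\in C$ with $xw=w\beta(x)$ for all $x\in P$.
\end{claim}

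\begin{proof}
Since $B$ acts irreducibly, there is $y\in C$ with $\|y(1\otimes e)-v\|<1$. Since $D$ is separable in $A$, approximating $v$ and $y$ by finite tensors shows that the slices in $A$ of the elements $v^*dy$, for $d\in D$, lie in one separable subalgebra $A_0$. By Lemma~\ref{sep}(3) there is an isometry $z\in P$ with $\beta(z)^*A_0\beta(z)\subseteq\C1$.

Put $w=z^*y\beta(z)$. Since $z^*v\beta(z)=v$, we have $\|w(1\otimes e)-v\|<1$, so $w\ne0$. For $d\in D$, the element
\[
v^*dw=\beta(z)^*(v^*dy)\beta(z)
\]
has scalar slices, so it commutes with $A$. Fix $x\in P$ and put $Y=xw-w\beta(x)$. Then
\[
v^*dY=\beta(x)v^*dw-v^*dw\beta(x)=0.
\]
As $v^*x'=\beta(x')v^*$ for $x'\in P$, it follows that $v^*CY=0$. The elements $Y\in C$ with this property form a proper ideal of the simple algebra $C$. Hence $Y=0$.
\end{proof}

Let $\Lambda$ be the relative commutant in $M_2(C)$ of $\{\operatorname{diag}(x,\beta(x)):x\in P\}$. Let $p_1,p_2\in\Lambda$ be the diagonal matrix units. The corners $p_1\Lambda p_1\cong D$ and $p_2\Lambda p_2\cong B$ are simple and contain $\cQ$ unitally, so $p_i\sim p_i\oplus p_i$. By the last claim $p_1\Lambda p_2\ne0$, so each of $p_1,p_2$ lies in the ideal generated by the other. Thus $p_2\sim p_1\oplus r$ for some projection $r$, and
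\[
p_1\oplus p_2\sim p_1\oplus p_1\oplus r\sim p_2.
\]
By symmetry $p_1\sim p_2$ in $\Lambda$. This means that there is a unitary $u\in C$ with $xu=u\beta(x)$ for $x\in P$.

So $\Ad(u^*)$ maps $P$ onto $A$ and, taking relative commutants, $D$ onto $B$. After a permutation of the factors, $\Ad(u^*)\circ\alpha$ is the tensor product of an automorphism of $\cQ$ and an automorphism of $\cQ^{\otimes(n-1)}$. The inductive hypothesis gives the first assertion of the theorem.

To compute $\Out(C)$, suppose that $(\alpha_1\otimes\dots\otimes\alpha_n)\circ\sigma=\Ad(u)$. By Lemma~\ref{sep}(1), $uA_ju^*$ is separable in $A_i$ for $i\ne j$, so $\sigma$ is the identity. A nonzero slice $v$ of $u$ in $A_j$ satisfies $vx=\alpha_j(x)v$ for $x\in A_j$. Then $v^*v$ and $vv^*$ are scalars, so $\alpha_j$ is inner. Therefore $\Out(C)\cong\Out(\cQ)^n\rtimes S_n$. Under OCA the group $\Out(\cQ)$ is trivial, by the main theorem of \cite{Fa11}.
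\end{proof}

\begin{proof}[Proof of Theorem~\ref{embed}]
An embedding clearly exists when $m\le n$. Suppose that $m>n$ and that there is a nonzero $*$-homomorphism as in the statement. Its restrictions to the factors are $*$-homomorphisms $\phi_0,\dots,\phi_{m-1}\colon\cQ\to\cQ^{\otimes n}$ with commuting ranges and a common value $p=\phi_j(1)\ne0$.

Represent the factors faithfully, and let $T^j_1,\dots,T^j_n$ be the projections of Corollary~\ref{many} for $\phi_j$. Fix $i$ and $j\ne j'$. By Proposition~\ref{T}(1), $T^{j'}_i$ commutes with $\phi_j(\cQ)$, and therefore with $T^j_i$. If all products $T^j_iT^{j'}_i$ were zero, we would have
\[
mp=\sum_i\sum_jT^j_i\le np,
\]
which is false. After renumbering, $R=T^0_1T^1_1$ is a nonzero projection in $\cM(\cJ)$, where $\cJ=\cQ\otimes\cK(L_1)$.

The maps $\rho_j=\phi_j(\cdot)R$, for $j=0,1$, are $*$-homomorphisms with commuting ranges and $\rho_j(1)=R$. By Proposition~\ref{T}(2), the set $\{\rho_j(x)f:\|x\|\le1\}$ is tight for every $f$.

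Let $\gamma=10^{-4}$, and fix $z=Rz\in\cJ$ of norm one and an integer $N\ge4/\gamma$. Choose $f_0\le f_1\le\dots\le f_{N+1}$ such that $\|f_0^\perp z\|<\gamma$ and
\[
\|f_{l+1}^\perp\rho_j(x)f_l\|<\gamma/8\qquad(j=0,1,\ \|x\|\le1,\ l\le N).
\]
Put $g=N^{-1}\sum_{l=1}^Nf_l$ and $d_l=f_l-f_{l-1}$. For $y=\rho_j(x)$ with $\|x\|\le1$, the commutator $[f_l,y]$ is within $\gamma/2$ of $d_lyd_{l+1}-d_{l+1}yd_l$. The sum of the latter operators over $l$ has norm at most $2$. Hence
\begin{equation}\label{qc}
\|[g,\rho_j(x)]\|\le\gamma\quad(\|x\|\le1),\qquad\|gz-z\|\le\gamma.
\end{equation}

For $x\in\ell^\infty$ put $\psi_j(x)=g\rho_j(q(x))g$. These maps take values in $f_N\cJ f_N\cong\cQ$, and by \eqref{qc} they are $4\gamma$-order zero. Proposition~\ref{orth} gives $x_0$ and $x_1$ such that
\[
y=\psi_0(1)^3\psi_0(x_0)\psi_1(1)^3\psi_1(x_1)
\]
has norm at most $4000\gamma$.

Each $x_j$ takes one of the values $\pm1$ infinitely often, so there is an isometry $t_j\in\cQ$ with $q(x_j)t_j=\pm t_j$. The element $z'=\rho_0(t_0)\rho_1(t_1)z$ has norm one. The product $yz'$ contains sixteen factors $g$. By \eqref{qc}, each of them can be moved past at most ten values of $\rho_0$ or $\rho_1$ and absorbed into $z$, at a cost of at most $11\gamma$. What remains is $\rho_0(q(x_0))\rho_1(q(x_1))z'=\pm z'$. Therefore
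\[
1-176\gamma\le\|y\|\le4000\gamma,
\]
which is false.
\end{proof}

\begin{example}\label{CH}
Assume CH. Every $\cQ^{\otimes m}$ has density $\aleph_1$, so it embeds into $\cQ$ by \cite{FHV}, and hence into every $\cQ^{\otimes n}$. By \cite{PW}, $\cQ$ has $2^{\aleph_1}$ automorphisms, of which only $\aleph_1$ are inner. By Theorem~\ref{auto}, $\Out(\cQ^{\otimes n})$ then has cardinality $2^{\aleph_1}$. Since OCA and CH are both relatively consistent with ZFC, this proves Corollary~\ref{indep}.
\end{example}

Several questions remain. Our proof of Theorem~\ref{split} needs isometries, so it does not cover all the $\mathrm{SAW}^*$-algebras considered in \cite{Gh}. We also do not know whether the projections $T_A$ and $T_B$ always belong to $A\otimes B$, as the clopen pieces do in the commutative case.

Theorem~\ref{embed} stops short of a classification of all $*$-homomorphisms between tensor powers. In view of \cite{Va}, it is natural to ask whether OCA implies that each $*$-homomorphism from $\cQ$ to $\cQ^{\otimes n}$ is equivalent to a direct sum of the $n$ coordinate embeddings, with multiplicities given by projections in matrix algebras over the remaining factors. A related question is whether, under OCA and for $n\ge2$, the algebra $\cQ^{\otimes n}\otimes B$ can embed into $\cQ^{\otimes n}$ for some unital infinite-dimensional $B$.

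\end{document}
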